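\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Self-Calibrating Identification of Neutral $\boldsymbol{B}$ Mesons}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

\begin{quote}
We show that the shapes of decay-time distributions determine both the initial density matrix of any number of neutral $B$ mesons and the CP-violating parameters of their decays. No normalization, isospin relation, charge symmetry or width difference is needed, and the common time resolution may be unknown. Flavor-specific decays, $J/\psi K_S$ and $J/\psi K_L$ suffice, up to the sign of $\cos 2\beta$, unless some of the mesons form a mixture of mass eigenstates uncorrelated with the rest. For an entangled pair, the two CP eigenstates may be replaced by two channels with unknown and unrelated amplitudes. One such channel is not enough. Even the flavor-specific decays can be omitted if one observes three generic pairs of CP-conjugate final states with a common weak phase.
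\end{quote}

\newpage

A weak phase can be read from a time-dependent asymmetry in neutral $B$ decay only if one knows the state in which the meson was produced. That state, in turn, is seen only through decays whose amplitudes contain the weak phase. How much outside information is needed to find the two together?

Gronau and Rosner [1] gave an answer for one tagged meson with arbitrary coherence. Oscillations in flavor-specific decays yield two of the three parameters of its density matrix. The third, the population difference of the mass eigenstates, is found together with the angle $\beta$ from decays to $J/\psi K_S$. Their procedure assumes charge-symmetric production and no direct CP violation. It also needs the normalization of the $J/\psi K_S$ rate, which is inferred from charged $B$ decays by isospin and requires known relative efficiencies. The same authors later computed joint rates for pairs in mixtures of $C$ eigenstates, including decays to $J/\psi K_L$ [2].

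A general pair has 15 parameters. Cheng, Han, Low and Wu [3] have shown how to reconstruct them from semileptonic decays by exploiting the width difference $\Delta\Gamma$. This works for $B_s$ and $K$ mesons, but they find $\Delta\Gamma$ too small for a full reconstruction of $B^0$ pairs. As noted in Refs.~[2,3], CP eigenstates are sensitive to the missing components. A direct inversion of those rates, however, calls for known normalizations and decay amplitudes.

Experiments at the $\Upsilon(4S)$ assume a $C$-odd pair and fit a tagging and resolution model to flavor-specific samples [4,5]. The coherence induced by suppressed amplitudes in the tagging decay has been calculated to first order by Long, Baak, Cahn and Kirkby [6]. Its effect cancels in part between CP-even and CP-odd channels, but it remained the largest systematic error on the direct asymmetry in Ref.~[4].

Here we show that, given the lifetime and the oscillation frequency, the only outside information needed is one sign. We allow any number of mesons in any mixed state, an unknown normalization for every combination of final states, an unknown resolution function, and direct CP violation. We obtain the decay parameters in closed form and find all density matrices consistent with the data. The general aim is that of self-calibrating tomography in quantum optics [7]. What makes it attainable for mesons is that each spectrum carries its own normalization in its non-oscillating term.

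We begin with the notation. The mass eigenstates are $|B_{L,H}\rangle=p|B^0\rangle\pm q|\overline B{}^0\rangle$. Their width $\Gamma$ and mass difference $\Delta m>0$ are known, and we take $\Delta\Gamma=0$. For a final state $f$ with $\lambda_f=q\bar A_f/pA_f$, define
\begin{equation}
D_f=\frac{2\,{\rm Re}\,\lambda_f}{1+|\lambda_f|^2}~,\qquad
z_f\equiv C_f+iS_f=\frac{1-|\lambda_f|^2+2i\,{\rm Im}\,\lambda_f}{1+|\lambda_f|^2}~.
\end{equation}
These satisfy $D_f^2+|z_f|^2=1$ and determine $\lambda_f$. The two flavor-specific final states, labelled $0$ and $\bar 0$, have $D=0$ and $z=\pm1$.

Let $\rho$ be the density matrix, in the mass basis, of $n$ mesons distinguished by their momenta. (If $|q/p|\neq1$, $\rho$ is the matrix of coefficients in this basis, scaled to unit trace. The value of $|q/p|$ is needed only to convert it to the flavor basis.) We associate with $\rho$ the polynomial
\begin{equation}
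F_\rho={\rm Tr}\Big[\rho\,\bigotimes_{j=1}^nE(d_j,x_j,y_j)\Big]~,\qquad
E(d,x,y)=\begin{bmatrix}1+d&y\\ x&1-d\end{bmatrix}~.
\label{poly}
\end{equation}
It has degree at most one in each triple $(d_j,x_j,y_j)$. Such polynomials correspond one-to-one to $2^n\times2^n$ matrices. Tensor products correspond to products, and diagonal matrices to polynomials in the $d_j$ alone. We write $G_\rho(d)$ for the value of $F_\rho$ at $x=y=0$. It is positive when all $|d_j|<1$.

The decay amplitudes of $B_L$ and $B_H$ are proportional to $1+\lambda_f$ and $1-\lambda_f$. The rate for decays to ${\bf f}=(f_1,\dots,f_n)$ at times $t_j\geq0$ is therefore proportional to
\begin{equation}
I_{\bf f}=e^{-\Gamma(t_1+\dots+t_n)}\,W_{\bf f}~,\qquad
W_{\bf f}=\frac{F_\rho}{G_\rho}\quad{\rm at}\quad d_j=D_{f_j},~~x_j=y_j^*=z_{f_j}e^{i\Delta m\,t_j}~.
\label{rate}
\end{equation}
We call $W_{\bf f}$ the {\it shape}. Its non-oscillating term equals 1.

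Each meson is observed in the channels $0$, $\bar0$ and two others, $a$ and $b$. After correction for background and for any time dependence of the acceptance, the data are the $4^n$ spectra
\begin{equation}
J_{\bf f}=N_{\bf f}\;r*I_{\bf f}~.
\label{data}
\end{equation}
The $N_{\bf f}>0$ are unknown and unrelated constants. The resolution $r$ is an unknown probability distribution for the $n$ timing errors. It may be biased or correlated, but it is the same for all ${\bf f}$.

Two things cannot be learned from these spectra.

(1) They are unchanged by the {\it reflection}
\begin{equation}
\lambda_f\to-\lambda_f^*~,\qquad \rho\to\sigma_1^{\otimes n}\,\rho^T\,\sigma_1^{\otimes n}~,
\label{refl}
\end{equation}
which reverses every $D_f$, preserves every $z_f$, and sends $F_\rho(d,x,y)$ to $F_\rho(-d,x,y)$. This is the familiar ambiguity in the sign of $\cos2\beta$. It is removed by the evidence that $\cos2\beta>0$ [8].

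(2) Say that $\rho$ has a {\it diagonal factor} if $\rho=\rho_M\otimes\rho_{\rm rest}$, where $M$ is a nonempty set of mesons (possibly all of them) and $\rho_M$ is diagonal. The entries of $\rho_M$ then cancel between $F_\rho$ and $G_\rho$.

Our main result is that nothing else is lost.

\medskip
\noindent{\bf Theorem.} {\it Let $0$, $D_a$, $D_b$ be distinct and $z_az_b\neq0$. Suppose that either
\begin{enumerate}
\item[(i)] the relation $\lambda_b=-\lambda_a$ is known to hold, and $\rho$ is not diagonal; or
\item[(ii)] nothing is known about $\lambda_a$ and $\lambda_b$, and some meson is entangled with the others.
\end{enumerate}
Then the spectra (\ref{data}) determine $r$, and they determine $\lambda_a$ and $\lambda_b$ up to the reflection. Once the reflection is fixed, they determine $\rho$ if and only if $\rho$ has no diagonal factor. Otherwise only the entries of its largest diagonal factor remain undetermined.}
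\medskip

The hypotheses on $\rho$ concern only the true state. Competing solutions may have any density matrix. Case (i) applies to $J/\psi K_S$ and $J/\psi K_L$ for any penguin amplitude, provided that CP violation in the kaon system and wrong-strangeness decays are neglected. Case (ii) applies, for example, to $J/\psi K_S$ and $D^+D^-$. An entangled pair has no diagonal factor, so {\it every} entangled pair state yields its own 15 parameters together with both complex numbers $\lambda_a$ and $\lambda_b$.

The proof has three steps: we recover the shapes, then the decay parameters, and then the state.

We first remove the resolution. The idea of comparing outputs that share an unknown convolution factor comes from multichannel blind deconvolution [9]. With $\zeta_j=\Gamma-ik_j$, the Fourier transform of Eq.~(\ref{data}) is
\begin{equation}
\hat J_{\bf f}(k)=\frac{N_{\bf f}\,\hat r(k)\,\Phi_{\bf f}(\zeta)}{\zeta_1\cdots\zeta_n}~,
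\end{equation}
where $\Phi_{\bf f}$ is obtained from $W_{\bf f}$ by the replacement
\begin{equation}
e^{\pm i\Delta m\,t_j}\to\frac{\zeta_j}{\zeta_j\mp i\Delta m}~.
\label{repl}
\end{equation}
Let ${\cal V}$ be the real vector space of rational functions obtained in this way from real trigonometric polynomials of degree at most one in each $\Delta m\,t_j$. If the other variables are held at real values, a member of ${\cal V}$ has the form
\begin{equation}
c_0+\frac{c_1\,\zeta_j}{\zeta_j-i\Delta m}+\frac{c_1^*\,\zeta_j}{\zeta_j+i\Delta m}~.
\label{form}
\end{equation}
Thus it either is constant in $\zeta_j$ or has poles at both points $\pm i\Delta m$. Moreover, the $2^n$ functions $\Phi_{\bf f}$ in which every $f_j$ is flavor-specific add up to $2^n$, because $E(0,x,y)+E(0,-x,-y)$ is twice the unit matrix.

Suppose that a second solution, marked by primes, gives the same spectra. Neither $\hat r$ nor $\hat r'$ vanishes near $k=0$. The rational function
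\begin{equation}
\chi=\frac{N'_{\bf f}\,\Phi'_{\bf f}}{N_{\bf f}\,\Phi_{\bf f}}
\end{equation}
equals $\hat r/\hat r'$ there, so it is the same for all ${\bf f}$. Summing $\chi\Phi_{\bf f}=(N'_{\bf f}/N_{\bf f})\Phi'_{\bf f}$ over the flavor-specific combinations shows that $\chi\in{\cal V}$. Exchanging the two solutions shows that $1/\chi\in{\cal V}$. If $\chi$ depended on $\zeta_j$, both $\chi$ and $1/\chi$ would have a pole at $i\Delta m$, which is impossible. Hence $\chi$ is constant. Since $\Phi_{\bf f}=\Phi'_{\bf f}=1$ at $\zeta=0$, we find $W'_{\bf f}=W_{\bf f}$. Finally, $\Phi_{\bf f}\neq0$ on a dense set of $k$, so $N_{\bf f}\hat r=N'_{\bf f}\hat r'$ everywhere by continuity, and $r'=r$.

From now on the shapes are known. We shall use two elementary facts about the values taken by the variables in Eq.~(\ref{rate}).

(A) Fix the final states. A polynomial of degree at most one in each pair $(x_j,y_j)$ that vanishes at all times vanishes identically in $x$ and $y$. This holds because its monomials carry distinct frequencies and no $z_f$ is zero.

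(B) A polynomial of degree at most two in each $d_j$ that vanishes whenever all $d_j\in\{0,D_a,D_b\}$ vanishes identically. This follows by treating one variable at a time, since a nonzero quadratic cannot have three roots.

We turn to the decay parameters. Fix the final states and decay times of all mesons except the $j$th, and call this choice a {\it tag}. Taking the trace in Eq.~(\ref{poly}) over the other mesons leaves a positive semidefinite $2\times2$ matrix
\begin{equation}
R\propto\frac12\begin{bmatrix}1+Q&Pe^{i\delta}\\ Pe^{-i\delta}&1-Q\end{bmatrix}~,\qquad P\geq0~,\quad P^2+Q^2\leq1~,
\end{equation}
which does not depend on how meson $j$ decays. For $n=1$ it is $\rho$ itself, and $P$ and $Q$ are the $Q'_\perp$ and $Q'_3$ of Ref.~[1]. As a function of the remaining time, the shape in channel $f$ is proportional to
\begin{equation}
1+{\rm Re}\big(w_f\,e^{i\Delta m\,t}\big)~,\qquad w_f=\frac{Pe^{i\delta}\,z_f}{1+QD_f}~.
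\label{w}
\end{equation}
The complex numbers $w_f$ are therefore measured. In particular $w_0=Pe^{i\delta}$.

In case (i), $\rho$ is not diagonal, so for some $j$ the element $R_{LH}$ is a nonzero polynomial in the variables of the other mesons. By (A) and (B), some tag has $P\neq0$. The relation $\lambda_b=-\lambda_a$ means that $z_b=z_a^*$ and $D_b=-D_a$. Then $w_0/w_a=(1+QD_a)/z_a$ and $(w_0/w_b)^*=(1-QD_a)/z_a$, so that
\begin{equation}
\frac{2}{C_a+iS_a}=\frac{w_0}{w_a}+\Big(\frac{w_0}{w_b}\Big)^*~,\qquad
QD_a=\frac{|w_b|-|w_a|}{|w_b|+|w_a|}~.
\label{sum}
\end{equation}
This gives $z_a$, and hence $D_a=\pm(1-|z_a|^2)^{1/2}$. The two signs are related by the reflection.

In case (ii), let meson $j$ be entangled with the others. We claim that there are two tags with $P\neq0$ and different values of $Q$. The polynomial $u=R_{LH}$ is not zero, since otherwise $\rho$ would be block diagonal in the $j$th index and hence separable. Some tag therefore has $P\neq0$, and its $Q$ satisfies $|Q|<1$.

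Suppose that all tags with $P\neq0$ had this same $Q$, and put
\begin{equation}
v=(1-Q)R_{LL}-(1+Q)R_{HH}~.
\end{equation}
Then $uv=0$ for every tag. For fixed final states, $u$ and $v$ are analytic in the times, so one of them vanishes at all times, and by (A) identically in $x$ and $y$. By (B), $uv$ is the zero polynomial, and hence so is $v$. In blocks labelled by the $j$th index, positivity now gives
\begin{equation}
\rho=\begin{bmatrix}(1+Q)\,H^2&\sqrt{1-Q^2}\;HTH\\ \sqrt{1-Q^2}\;HT^\dagger H&(1-Q)\,H^2\end{bmatrix}~,\qquad H\geq0~,\quad\|T\|\leq1~.
\end{equation}
Such a state is separable. This is a form of a result of Kraus {\it et al.}~[10], and it can be seen directly. Writing each singular value of $T$ as $(e^{i\theta}+e^{-i\theta})/2$ expresses $T$ as the average of two unitary matrices. For a unitary $T=\sum_le^{i\theta_l}|l\rangle\langle l|$ one has
\begin{equation}
\rho=\sum_l\begin{bmatrix}1+Q&\sqrt{1-Q^2}\,e^{i\theta_l}\\ \sqrt{1-Q^2}\,e^{-i\theta_l}&1-Q\end{bmatrix}\otimes H|l\rangle\langle l|H~,
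\end{equation}
a sum of products of positive matrices. This contradiction proves the claim.

Label the two tags by $k=1,2$. For each we measure $m_{kf}\equiv|w_0/w_f|=(1+Q_kD_f)/|z_f|$. Define real numbers $\xi$ and $\eta$ by
\begin{equation}
\xi\,m_{ka}+\eta\,m_{kb}=1\qquad(k=1,2)~.
\label{lin}
\end{equation}
The determinant of this system is $(Q_2-Q_1)(D_b-D_a)/|z_az_b|\neq0$. It is a measured quantity, so $Q_1\neq Q_2$ in every competing solution as well. Equation (\ref{lin}) therefore implies
\begin{equation}
\frac{\eta}{|z_b|}=1-\frac{\xi}{|z_a|}~,\qquad\frac{\eta D_b}{|z_b|}=-\frac{\xi D_a}{|z_a|}~.
\label{pair}
\end{equation}
Neither $\xi$ nor $\eta$ vanishes, since $D_aD_b\neq0$. Subtracting the squares of these two relations and using $D_f^2+|z_f|^2=1$, and then doing the same with $a$ and $b$ exchanged, we find
\begin{equation}
|z_a|=\frac{2\xi}{1+\xi^2-\eta^2}~,\qquad|z_b|=\frac{2\eta}{1+\eta^2-\xi^2}~.
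\label{closed}
\end{equation}
The phase of $z_f$ is that of $w_f/w_0$. The relative sign of $D_a$ and $D_b$ is fixed by Eq.~(\ref{pair}). Again only the reflection remains.

The last step is to find the state. Let $\rho$ and $\rho'$ give the same shapes. After a reflection, if necessary, the two solutions have the same decay parameters. The polynomial $F_{\rho'}G_\rho-F_\rho G_{\rho'}$ then vanishes for all final states and times. It has degree at most one in each pair $(x_j,y_j)$ and at most two in each $d_j$. By (A) and (B),
\begin{equation}
F_{\rho'}\,G_\rho=F_\rho\,G_{\rho'}
\label{ident}
\end{equation}
holds identically.

Regard $F_\rho$ as a polynomial in $x$ and $y$ whose coefficients are polynomials in $d$. Let $g(d)$ be the greatest common divisor of these coefficients, and write $F_\rho=gK$, with $g=K=1$ at the origin. Equation (\ref{ident}) gives $F_{\rho'}=g'K$, where $g'=gG_{\rho'}/G_\rho$. The denominator of $g'$, in lowest terms, must divide every coefficient of $K$. It is therefore constant, and $g'$ is a polynomial in $d$.

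Let $M$ be the set of mesons whose variables do not occur in $K$. Degrees in a triple $(d_j,x_j,y_j)$ add under multiplication, and those of $F_\rho$ and $F_{\rho'}$ are at most one. Hence $g$ and $g'$ contain only the $d_j$ with $j\in M$, each at most linearly. If $M$ is empty, $g=g'=1$ and $\rho'=\rho$. Otherwise
\begin{equation}
\rho=\rho_M\otimes\rho_{\rm rest}~,\qquad\rho'=\rho'_M\otimes\rho_{\rm rest}~,
\end{equation}
with $\rho_M$ and $\rho'_M$ diagonal. The factors are partial traces, so they are density matrices. Together with remark (2) above, this completes the proof. The reconstruction itself is a linear problem: once the $\lambda_f$ are known, one solves $F_\rho=W_{\bf f}\,G_\rho$ with ${\rm Tr}\,\rho=1$.

The second channel $b$ cannot be omitted, for any $n$. Suppose that only $0$, $\bar0$ and $a$ are observed. For real $\kappa$ near 1, put $z'_a=\kappa z_a$, and let $D'_a=\pm(1-|z_a'|^2)^{1/2}$ have the sign of $D_a$. Define $F_{\rho'}$ by replacing each $E$ in Eq.~(\ref{poly}) with
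\begin{equation}
E'(d,x,y)=E(0,x,y)+\frac{d}{D'_a}\,\big[\kappa-1+\kappa D_a\sigma_3\big]~.
\end{equation}
The matrix $\rho'$ is Hermitian, has unit trace, and tends to $\rho$ as $\kappa\to1$. If $\rho$ has full rank, $\rho'$ is thus a density matrix for all $\kappa$ close enough to 1. Since $E'(0,x,y)=E(0,x,y)$ and $E'(D'_a,\kappa x,\kappa y)=\kappa E(D_a,x,y)$, no shape changes. For $a=J/\psi K_S$ this deformation multiplies $\sin2\beta$ by $\kappa$. The external normalization of Ref.~[1] is therefore unavoidable when $J/\psi K_S$ is the only CP eigenstate used.

For one meson we can say exactly how much is lost. Let $P=|w_0|>0$ and $V=|w_a|>0$ be given. By Eq.~(\ref{w}) and the bound $Q^2\leq1-P^2$, a value of $|z_a|$ is allowed if and only if $(P|z_a|-V)^2\leq V^2(1-P^2)(1-|z_a|^2)$. Solving this quadratic inequality gives
\begin{equation}
\frac{PV}{1+\sqrt{(1-P^2)(1-V^2)}}\leq|z_a|\leq\frac{PV}{1-\sqrt{(1-P^2)(1-V^2)}}~.
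\end{equation}
For $P=0.9$ and $V/P=0.7$, any $\sin2\beta$ between about 0.42 and 0.86 fits the two shapes.

Adding $J/\psi K_L$ reduces this interval to a point. For $\lambda_a=-e^{-2i\beta}$, Eq.~(\ref{sum}) says that $\sin2\beta$ is the {\it harmonic mean} of the apparent values $|w_a/w_0|$ and $|w_b/w_0|$ in the two channels. The statistical cost can be modest. The values $0.670\pm0.029$ and $0.642\pm0.047$ of Ref.~[4] (statistical errors) have harmonic mean $0.656\pm0.028$, while their weighted average has an error of 0.025. These numbers only illustrate the precision, since the published fits assumed incoherent tags.

The same relation applies at the $\Upsilon(4S)$ when only the time difference is measured. For a $C$-odd pair and any class of tagging decays, the rate is $e^{-\Gamma|t|}$ times the shape (\ref{w}), with $t$ the time difference of either sign. Equation (\ref{sum}) then eliminates tag-side interference from both $C$ and $S$ to all orders, separately for each class of tags. The resolution may again be unknown. The right-hand side of Eq.~(\ref{repl}) becomes $(\Gamma^2+k^2)/[\Gamma^2+(k\pm\Delta m)^2]$, every nonconstant member of ${\cal V}$ has all four of the corresponding poles, and the argument following Eq.~(\ref{form}) is unchanged.

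We finally show that the flavor-specific decays can be dispensed with. Consider pairs of CP-conjugate final states $f$, $\tilde f$ governed by a single weak phase $\phi$, so that
\begin{equation}
\lambda_f=e^{-2i\phi}h~,\qquad\lambda_{\tilde f}=e^{-2i\phi}/h~,
\end{equation}
where the hadronic ratio $h$ is unknown and varies from pair to pair. Conjugate points of the $D^+D^-K_S$ Dalitz plot are an example, with $\phi=\beta$ when penguin amplitudes are neglected. Such final states have long been proposed for measuring weak phases with a known initial flavor [11].

Take the resolution to be known, so that the shapes are measured, and restrict all solutions to $\sin4\phi\neq0$. We claim that {\it for any tagged state with $P\neq0$, and almost every choice of three ratios $h$, the six shapes determine $P$, $\delta$, $Q$ and all six $\lambda$'s, up to the reflection and an interchange of flavors.} The interchange is $\lambda\to1/\lambda$, $\delta\to\delta+\pi$. In particular the dilution $P$ and $\sin^22\phi$ are unique.

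Put $s=\sin2\phi$ and $c=\cos2\phi$, and describe $h$ by the unit vector
\begin{equation}
{\bf e}=\frac{(1-|h|^2,~2\,{\rm Im}\,h,~2\,{\rm Re}\,h)}{1+|h|^2}~.
\end{equation}
Then $z_f=e_1+i(ce_2-se_3)$ and $D_f=se_2+ce_3$. For $\tilde f$ the signs of $e_1$ and $e_2$ are reversed. Write $w_fe^{-i\delta}=X+iY$ and $w_{\tilde f}\,e^{-i\delta}=\tilde X+i\tilde Y$. With $Z=(1+QD_f)(1+QD_{\tilde f})$, Eq.~(\ref{w}) gives
\begin{align}
Z(X+\tilde X)&=-2PQs\,e_1e_2~,&
Z(Y+\tilde Y)&=-2Ps\,[e_3+Qc(e_2^2+e_3^2)]~,\nonumber\\
Z(X\tilde Y+\tilde XY)&=-2P^2c\,e_1e_2~,&
Z(X\tilde X-Y\tilde Y)&=P^2(c^2e_2^2-s^2e_3^2-e_1^2)~.
\label{four}
\end{align}
The two expressions on the left are proportional. With $\tau=Qs/Pc$, every pair therefore obeys
\begin{equation}
{\rm Re}\big[(w_f+w_{\tilde f})\,e^{-i\delta}\big]=\tau\,{\rm Im}\big[w_fw_{\tilde f}\,e^{-2i\delta}\big]~.
\label{bil}
\end{equation}
This is a homogeneous linear equation, with measured coefficients, for the vector $(\cos\delta,\sin\delta,\tau\cos2\delta,\tau\sin2\delta)$.

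The four functions of ${\bf e}$ in Eq.~(\ref{four}) span a space of dimension three. Indeed, only those on the left are odd in $e_1$, only the upper right one has a part odd in $e_3$, and the lower right one is not zero. Some $3\times3$ minor formed from three pairs is thus a nonzero analytic function of their three vectors ${\bf e}$. For almost all triples the system (\ref{bil}) has rank three. It fixes $\delta$ up to the interchange of flavors, and then $\tau$.

Next let $L=1+Qe_3/c$, which is nonzero for almost all ${\bf e}$. Since $1-\tau Y=L/(1+QD_f)$ and $1-\tau\tilde Y=L/(1+QD_{\tilde f})$, the following quantities are now known for each pair:
\begin{align}
U_1&\equiv\frac{X}{1-\tau Y}=\frac{Pe_1}{L}~,\nonumber\\
U_2&\equiv\frac12\Big[\frac{Y}{1-\tau Y}-\frac{\tilde Y}{1-\tau\tilde Y}\Big]=\frac{Pc\,e_2}{L}~,\nonumber\\
U_3&\equiv-\frac12\Big[\frac{Y}{1-\tau Y}+\frac{\tilde Y}{1-\tau\tilde Y}\Big]=\frac{Ps\,e_3}{L}~.
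\label{U}
\end{align}
Using $1/L=1-\tau U_3/s^2$, the condition ${\bf e}^2=1$ becomes
\begin{equation}
P^2=\Pi(s^2)~,\qquad\Pi(\nu)\equiv\frac{U_1^2+U_2^2/(1-\nu)+U_3^2/\nu}{(1-\tau U_3/\nu)^2}~.
\end{equation}
Any candidate value $\nu\in(0,1)$ of $\sin^22\phi$ must give the same $\Pi(\nu)$ for all three pairs.

The residue of $\Pi$ at $\nu=1$ is $-P^2c^2e_2^2/(1+Qce_3)^2$, a nonconstant analytic function of ${\bf e}$. For almost every choice of the first two pairs, their functions $\Pi$ therefore differ and agree at only finitely many $\nu$. Fix such a $\nu\neq s^2$. As a rational function of ${\bf e}$, $\Pi(\nu)$ is not constant: it equals $P^2$ at ${\bf e}=(1,0,0)$ and $P^2c^2/(1-\nu)$ at ${\bf e}=(0,1,0)$. Its level sets have measure zero, so almost every third pair excludes all the false roots.

Thus $s^2$ and $P$ are unique. Given the signs of $s$ and $c$, we obtain $Q=\tau Pc/s$, and each ${\bf e}$ follows from Eq.~(\ref{U}). Reversing both signs leaves $Q$ and all the $\lambda$'s unchanged, while reversing one is the reflection. This proves the claim. It extends to any nondiagonal state of $n$ mesons, apart from diagonal factors, because the argument based on Eq.~(\ref{ident}) needs only three channels with distinct $D_f$ and $z_f\neq0$.

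Two pairs do not suffice in general, even for an incoherent state. For $Q=0$,
\begin{equation}
\frac{\Pi(\nu)}{P^2}=1+(\nu-s^2)\Big[\frac{e_2^2}{1-\nu}-\frac{e_3^2}{\nu}\Big]~.
\end{equation}
Two pairs with vectors ${\bf e}$ and ${\bf e}'$ then agree also at $\nu/(1-\nu)=(e_3^2-e_3'^2)/(e_2^2-e_2'^2)$. If $P<1$ and this ratio is close to $\tan^22\phi$ without being equal to it, the second root has $\Pi(\nu)<1$ and gives a physical solution. This happens on an open set of hadronic ratios.

A known nonzero width difference does not spoil the reconstruction when the resolution is known. It replaces the diagonal part $1+d\sigma_3$ of $E$ by $(1+d\sigma_3)\cosh(\Delta\Gamma t/2)-(d+\sigma_3)\sinh(\Delta\Gamma t/2)$, with $\Delta\Gamma=\Gamma_L-\Gamma_H$. These time dependences are linearly independent of each other and of $e^{\pm i\Delta m\,t}$. Dropping all terms that contain a $\sinh$ and replacing each $\cosh$ by 1 returns the shapes (\ref{rate}). The method thus applies to $B_s$ mesons too, although the statements about what cannot be determined were proved only for $\Delta\Gamma=0$.

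These results concern exact distributions. The full reconstruction of a pair requires both decay times, and events in which both mesons reach rare final states. The Dalitz-plot method treats individual points rather than finite bins. We have not estimated the event samples needed for either. Equation (\ref{sum}), by contrast, involves only samples of the kind already analyzed at the $B$ factories.

In summary, unnormalized decay-time spectra in flavor-specific modes and two further channels identify the state of any number of neutral $B$ mesons, together with the decay parameters and the resolution. Under either hypothesis of the theorem, the only ambiguities are one sign and the populations of a diagonal factor. With one further channel instead of two, the identification fails for every state of full rank. Three generic pairs of conjugate final states with a common weak phase can take the place of all these channels.

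\newpage
\centerline{\bf REFERENCES}

\begin{enumerate}

\item[{[1]}] M.~Gronau and J.~L.~Rosner, Phys.~Rev.~Lett.~{\bf 72}, 195 (1994), hep-ph/9308308; Phys.~Rev.~D {\bf 49}, 254 (1994), hep-ph/9308371.

\item[{[2]}] M.~Gronau and J.~L.~Rosner, {\it Tests for Coherence in Neutral B Meson Decays}, hep-ph/0010238.

\item[{[3]}] K.~Cheng, T.~Han, M.~Low, and T.~A.~Wu, {\it Quantum Tomography in Neutral Meson and Antimeson Systems}, arXiv:2507.12513.

\item[{[4]}] Belle Collaboration, I.~Adachi {\it et al.}, Phys.~Rev.~Lett.~{\bf 108}, 171802 (2012), arXiv:1201.4643.

\item[{[5]}] Belle II Collaboration, M.~Abumusabh {\it et al.}, {\it Measurement of $\sin2\phi_1$ in $B^0\to\psi K^0$ decays at Belle II}, arXiv:2612.04684.

\item[{[6]}] O.~Long, M.~Baak, R.~N.~Cahn, and D.~Kirkby, Phys.~Rev.~D {\bf 68}, 034010 (2003), hep-ex/0303030.

\item[{[7]}] A.~M.~Bra\'nczyk {\it et al.}, {\it Self-calibrating Quantum State Tomography}, arXiv:1112.4492; N.~Quesada, A.~M.~Bra\'nczyk, and D.~F.~V.~James, arXiv:1212.0556; J.~Y.~Sim, J.~Shang, H.~K.~Ng, and B.-G.~Englert, arXiv:1904.11202.

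\item[{[8]}] BaBar and Belle Collaborations, I.~Adachi {\it et al.}, Phys.~Rev.~Lett.~{\bf 121}, 261801 (2018).

\item[{[9]}] G.~Xu, H.~Liu, L.~Tong, and T.~Kailath, IEEE Trans.~Signal Process.~{\bf 43}, 2982 (1995).

\item[{[10]}] B.~Kraus, J.~I.~Cirac, S.~Karnas, and M.~Lewenstein, Phys.~Rev.~A {\bf 61}, 062302 (2000).

\item[{[11]}] R.~Aleksan, I.~Dunietz, B.~Kayser, and F.~Le~Diberder, Nucl.~Phys.~{\bf B361}, 141 (1991); J.~Charles, A.~Le~Yaouanc, L.~Oliver, O.~P\`ene, and J.-C.~Raynal, Phys.~Lett.~B {\bf 425}, 375 (1998); A.~Bondar, T.~Gershon, and P.~Krokovny, Phys.~Lett.~B {\bf 624}, 1 (2005).

\end{enumerate}
\end{document}
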